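# Root-n estimation in the linear random coefficients model when regressors have limited variation and the coefficients lie on curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the regressors are bounded, the law of the coefficients of a linear random coefficients model can in general be estimated only at a logarithmic rate. We show that this loss disappears when the heterogeneity is one dimensional, even if the researcher does not assume so. A minimum distance estimator which searches over all laws recovers every smooth functional at the rate $n^{-1/2}$ whenever the true law is carried by finitely many curves. This covers quantile regression, mixtures of quantile regressions, and scalar heterogeneity without monotonicity. No density, separation of the curves, exponential moment, or knowledge of the design density is required. With $K$ branches, the minimax Wasserstein rate is $n^{-1/(4K-2)}$. Confidence sets which are valid in the unrestricted model shrink at the rate $n^{-1/(4K)}$, and this is optimal. With two dimensional heterogeneity the rate is in general logarithmic again.

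*Keywords*: Adaptation, Inverse Problem, Minimax, Quantile Regression, Random Coefficients.

## 1. Introduction

Whether a policy helps everyone a little or a few people a lot is a question about the distribution of an effect. The simplest model in which it can be asked is
$$Y=\alpha+\beta^\top X,\qquad (\alpha,\beta)\text{ independent of }X. \tag{1}$$
Here $X$ and $\beta$ have dimension $p$, the data are $n$ independent copies of $(X,Y)$, and the unknown is the law $P$ of $(\alpha,\beta)$.

A researcher whose regressors are bounded seems to face a choice. She can leave $P$ unrestricted and accept a logarithmic rate. Or she can run quantile regressions [19], which converge at the rate $n^{-1/2}$, and read the fitted curve of coefficients as the law $P$. The second course assumes that a single rank drives all coefficients and orders the outcomes. This paper shows that she can obtain the fast rate when this assumption holds, without having to make it. The same is true for a much larger family of laws.

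Estimation of $P$ goes back to [1, 2]. Polynomial rates are known when the regressors have full support and polynomial tails [13, 15, 20]. With bounded regressors the problem is one of limited angle tomography, and [14] obtains logarithmic rates. Recently, [5] proved that the minimax Wasserstein rate over the laws on a ball is $1/\ln n$, and that Sobolev smoothness only changes the power of the logarithm.

Gaillac and Gautier [9] asked whether fast rates are nevertheless possible. For slopes with exponential tails, they obtained polynomial and nearly parametric rates when the density is supersmooth relative to the singular functions of a truncated Fourier transform. Their lower bounds for such classes concern a white noise model, and their estimator uses an auxiliary sample to estimate the density of $X$. General identification results with bounded regressors rest on moment determinacy or quasi-analyticity [10, 23].

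The laws behind quantile regressions and finite mixtures of regressions have no density. With bounded regressors, the results above give at best a logarithmic rate for them. Mixtures of regressions with unspecified errors are studied in [16, 18, 22, 29], with the mixture structure imposed.

We say that $P$ has $K$ branches if it is carried by $K$ Lipschitz graphs over the intercept. We also allow finitely many bounded $C^1$ curves, of which at most $K$ pass through any point. The curves are unknown and can touch or cross, and the mass on them is arbitrary. We prove the following.

- One estimator, which is not told that there are curves, estimates $\mathbb E[f(\alpha,\beta)]$ at the rate $n^{-1/2}$, uniformly over functions $f$ with $2K$ derivatives. This includes smooth welfare measures at counterfactual values of $X$ outside its support. An oracle inequality extends the bound to every law with enough moments. The estimator also attains the minimax rate $1/\ln n$ over all laws on a ball.
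- If $K$ branches are imposed, the minimax Wasserstein rate is $n^{-1/(4K-2)}$.
- There are confidence sets which are valid without any restriction on the dimension of the heterogeneity, and whose Wasserstein diameter is $n^{-1/(4K)}$ when there are $K$ branches. This cannot be improved.

All lower bounds hold in model (1) and match the upper bounds up to constants. The core of the paper is Theorem 2. It states that the limited angle transform, whose inverse has only a logarithmic modulus of continuity in general, is Lipschitz stable at every law with finitely many branches, against every competing law.

Several ideas are borrowed. The exponents $1/(4K-2)$ and $1/(4K)$ are those of parametric mixtures with $K$ atoms [4, 11, 30], and [30] derives them by polynomial interpolation. That nonnegativity allows super-resolution of finitely many atoms is known from [6, 7, 8]. The closure of moment equations for measures with $K$ branches appears in kinetic theory [3]. The difficulty here is that the atoms become unknown rough curves which carry unknown measures. We overcome it by combining Kergin interpolation [17, 24], a smoothing in the style of Whitney [28], and the stable recovery of visible frequencies in tomography [25]. The estimator is a minimum distance estimator, as in [2], with balancing weights in the spirit of [12].

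The losses in this paper are weak distances between laws, so the results complement those of [9] on densities. We do not study numerical algorithms.

## 2. Notations

Points of $\mathbb R\times\mathbb R^p$ are written $\theta=(a,b)$. The Euclidean norm is $|\cdot|$, $\langle\cdot\rangle:=1+|\cdot|$, and $\mathbb B_L$ is the closed ball of center $0$ and radius $L$. $\mathcal P_q$ is the set of laws with a finite moment of order $q$, and $\mathcal P_q(M):=\{P:\int\langle\theta\rangle^q dP\le M\}$. For a signed measure $\mu$, $|\mu|$ is its total variation measure. Multi-indices are denoted by $\gamma$, and $|\gamma|$ is their order. $\|f\|_{C^\ell}$ is the largest sup norm of the derivatives of order at most $\ell$. A box is a product of intervals. The Fourier transform is $\mathcal F[u](t,\xi)=\int e^{-i(ta+\xi^\top b)}u(a,b)\,da\,db$.

The constants $c$ and $C$ can change from line to line and never depend on $n$. Expectations are outer expectations when measurability is in doubt.

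## 3. Preliminaries

The researcher chooses a number $\nu>2$. The results apply to every $K<\nu/2$.

**Assumption 1.**

(H1.1) $(X_i,Y_i)_{i=1}^n$ are i.i.d. and satisfy (1).

(H1.2) $P\in\mathcal P_q(M)$ for some $q>2\nu$.

(H1.3) There is $c_X>0$ such that $\mathbb P(X\in A)\ge c_X\mathrm{Leb}(A)$ for all Borel $A\subseteq\mathcal X:=[-1,1]^p$.

An affine change of the regressors brings any known cube to $\mathcal X$. The law of $X$ is unknown and need not be smooth.

### 3.1. Inverse problem in spaces of measures

For a finite signed measure $\mu$ on $\mathbb R^{p+1}$, define a measure on $\mathcal X\times\mathbb R$ by
$$\mathcal K\mu(A):=\int_{\mathcal X}\mu\{\theta:(x,a+b^\top x)\in A\}\,dx.$$
Up to normalization, $\mathcal KP$ is the law that $(X,Y)$ would have if $X$ were uniform on $\mathcal X$. A *slab* is a set
$$S(B,b,I):=\{(x,y):x\in B,\ y-b^\top x\in I\},$$
where $B\subseteq\mathcal X$ is a box, $b\in\mathbb R^p$, and $I$ is an interval, possibly unbounded. For a signed measure $\lambda$ on $\mathcal X\times\mathbb R$ and $T\ge0$, let
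$$\|\lambda\|_{(T)}:=\sup\ N^{-2/3}\sum_{j=1}^N|\lambda(S_j)|,\qquad \|\lambda\|:=\sup_{T\ge0}\,(1+T)^\nu\|\lambda\|_{(T)}.$$
The first supremum is over $N\ge1$ and disjoint slabs $S_1,\dots,S_N$ contained in $\{|y|\ge T\}$. This is a weighted norm of Kolmogorov–Smirnov type. We write
$$D_T(\mu):=\|\mathcal K\mu\|_{(T)},\qquad D(\mu):=\|\mathcal K\mu\|,\qquad D(P,Q):=D(Q-P).$$

### 3.2. Sets of laws carried by curves

Throughout, $L\ge2$. Let $\mathcal G_L$ be the set of $L$-Lipschitz maps $g:\mathbb R\to\mathbb R^p$ with $|g(0)|\le L$. The first class is
$$\mathcal M_{K,L}:=\big\{P:\ \exists g_1,\dots,g_K\in\mathcal G_L,\ \beta\in\{g_1(\alpha),\dots,g_K(\alpha)\}\ P\text{-a.s.}\big\}.$$
The departure of an arbitrary law from this class is measured by
$$\kappa_{K,L}(P):=\inf_{g_1,\dots,g_K\in\mathcal G_L}\int\prod_{k=1}^K|b-g_k(a)|^2\,dP(\theta).$$

The second class allows curves which fold back, and counts the branches locally. $\mathcal N_{K,L}$ is the set of laws whose support $\Gamma$ lies in $\mathbb B_L$ and has the following property. For every ball $U$ of radius $1/L$, the set of $x\in\mathcal X/2$ such that
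$$\Gamma\cap U\subseteq\bigcup_{k=1}^K\{\theta: b=g_k(a+b^\top x)\}\quad\text{for some }g_1,\dots,g_K\in\mathcal G_L \tag{2}$$
has more than half of the Lebesgue measure of $\mathcal X/2$.

**Proposition 1.**

(P1.1) Suppose that, given a type $k\le K$, $(\alpha,\beta)=(\alpha_k(V),\beta_k(V))$ with $V$ uniform on $(0,1)$. Suppose that $\alpha_k(\cdot)+\beta_k(\cdot)^\top x$ is nondecreasing for all $x\in\mathcal X$. Then $P\in\mathcal M_{K,L}$ as soon as $L\ge\max_k(|\alpha_k(1/2)|+|\beta_k(1/2)|)$.

(P1.2) Let $\Theta$ be a $C^1$ map with nonvanishing derivative from a finite disjoint union of compact intervals and circles to $\mathbb R^{p+1}$. Suppose that no point has more than $K$ preimages. Then there is $L$ such that every law carried by the image of $\Theta$ belongs to $\mathcal N_{K,L}$.

Thus every mixture of $K$ linear quantile regressions is covered, with no regularity condition on the quantile coefficients. Any finite family of disjoint simple curves as in (P1.2) has $K=1$.

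### 3.3. Risk

For an integer $s\ge1$ and $f\in C^s(\mathbb R^{p+1})$, let
$$[f]_s:=\max_{|\gamma|\le s}\sup_\theta\ \langle\theta\rangle^{|\gamma|-s}|\partial^\gamma f(\theta)|,\qquad \zeta_s(\mu):=\sup_{[f]_s\le1}\Big|\int f\,d\mu\Big|.$$
The first loss is $\zeta_s(P,Q):=\zeta_s(Q-P)$, the largest error on a smooth functional. The second is the Wasserstein distance $W_1$. They are related by
$$W_1(P,Q)\le C\big(\zeta_s(P,Q)^{1/s}+\zeta_s(P,Q)\big). \tag{3}$$
Indeed, let $f$ be 1-Lipschitz with $f(0)=0$. Its mollification $f_\delta$ at scale $\delta\le1$ satisfies $|f-f_\delta|\le\delta$ and $[f_\delta]_s\le C\delta^{1-s}$. Hence $W_1\le2\delta+C\delta^{1-s}\zeta_s$, and we optimize over $\delta$.

Below, $\mathcal M$ stands for either $\mathcal M_{K,L}$ or $\mathcal N_{K,L}$.

## 4. Lower bounds

The infima are over all estimators, which may use the law of $X$.

**Theorem 1.** Let $X$ be bounded, $K\ge1$, $q\ge2K$, and $M\ge3^q$. There is $c>0$ such that the following hold for all $n\ge2$.

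(T1.1) For $s\in\{2K-1,2K\}$,
$$\inf_{\widetilde P}\sup_{P\in\mathcal M\cap\mathcal P_q(M)}\mathbb E\,W_1(\widetilde P,P)\ge cn^{-\frac1{4K-2}},\qquad \inf_{\widetilde P}\sup_{P\in\mathcal M\cap\mathcal P_q(M)}\mathbb E\,\zeta_s(\widetilde P,P)\ge cn^{-\frac12}.$$

(T1.2) The minimax $W_1$ risk over $\{P\in\mathcal P_q(M):\kappa_{K,L}(P)\le n^{-1/2}\}$ is at least $cn^{-1/(4K)}$.

(T1.3) Suppose that a confidence set has coverage at least $3/4$ at every law in $\mathcal P_q(M)$. Then, at some $P\in\mathcal M\cap\mathcal P_q(M)$, its $W_1$ diameter is at least $cn^{-1/(4K)}$ with probability at least $1/4$.

(T1.4) Let $P\in\mathcal P_1$ satisfy $P\ge c_0\,\mathrm{Leb}|_U\otimes\lambda_0$, where $c_0>0$, $U$ is a square in the plane of $(a,b_1)$, and $\lambda_0$ is a law for the other slopes. Then there are laws $Q_n\le2P$ such that $W_1(P,Q_n)\ge c'/\ln n$, while the laws of the sample under $P$ and $Q_n$ are within $C'/n$ in total variation. The constants $c',C'>0$ depend on $P$ and the bound on $X$.

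(T1.4) is a local version of the logarithmic lower bounds in [5, 9, 14]. We include it to show that the results of the next section do not extend to two dimensional heterogeneity in general.

## 5. Estimation

### 5.1. Estimator

Let $\mathcal A_N$ be the class of unions of at most $N$ sets $\{x\in B:b^\top x\in I\}$, with $B$, $b$, $I$ as in Section 3.1. For $\omega\in\mathbb R^n$, let
$$\Delta(\omega):=\sup_{N\ge1}\ \sup_{A\in\mathcal A_N}N^{-2/3}\Big|\sum_{i=1}^n\omega_i1_A(X_i)-\mathrm{Leb}(A)\Big|.$$
The estimator is obtained in three steps.

(S.1) Let $\widehat\omega$ minimize $\Delta(\omega)+|\omega|$ subject to $\omega_i=0$ when $X_i\notin\mathcal X$. Denote the minimum by $\widehat\sigma$.

(S.2) Let $\widehat\lambda:=\sum_i\widehat\omega_i\,\delta_{(X_i,Y_i)}$.

(S.3) Let $\widehat P$ minimize $\|\mathcal KQ-\widehat\lambda\|$, up to $1/n$, over all $Q\in\mathcal P_\nu$.

Both programs are convex. They involve no bandwidth, no estimator of the density of $X$, and none of $K$, $L$, $M$, $c_X$. We write $\widehat P_{\mathcal M}$ for the estimator obtained when (S.3) is restricted to $\mathcal M\cap\mathcal P_\nu$.

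**Proposition 2.** Under (H1.1) and (H1.2), there is $C_0=C_0(p,\nu,q,M)$ such that
$$\mathbb E\big[\|\widehat\lambda-\mathcal KP\|\ \big|\ X_1,\dots,X_n\big]\le C_0\widehat\sigma.$$
If (H1.3) also holds, then $\mathbb E\,\widehat\sigma\le C(c_Xn)^{-1/2}$, where $C$ depends only on $p$.

### 5.2. Upper bounds

The main result is deterministic.

**Theorem 2.** Let $1\le K<\nu/2$. There is $C=C(p,K,L,\nu)$ such that the following hold for all $P,Q\in\mathcal P_{2K}$.

(T2.1) If $P\in\mathcal M$, then $\zeta_{2K}(P,Q)\le C\,D(P,Q)$.

(T2.2) If $P,Q\in\mathcal M$, then $\zeta_{2K-1}(P,Q)\le C\,D(P,Q)$.

(T2.3) In all cases, $\zeta_{2K}(P,Q)\le C\big(D(P,Q)+\kappa_{K,L}(P)\big)$.

(T2.4) If $P(\mathbb B_L)=1$, then $W_1(P,Q)\le C/k+C^kD(P,Q)$ for all integers $k\ge1$.

Nothing is assumed on the support of $Q$ in (T2.1). A law with the same image under $\mathcal K$ as an element of $\mathcal P_{2K}$ is itself in $\mathcal P_{2K}$, by (A.3) below. So a law in $\mathcal M\cap\mathcal P_{2K}$ is identified among all probability laws, even if its slopes have Pareto tails. (T2.4) is the counterpart for the distance $D$ of the logarithmic upper bound of [5].

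**Theorem 3.** Let Assumption 1 hold, $1\le K<\nu/2$, and $n\ge2$. The following hold with $C=C(p,K,L,\nu,q,M,c_X)$.

(T3.1) If $P\in\mathcal M$, then
$$\mathbb E\,\zeta_{2K}(\widehat P,P)\le Cn^{-1/2},\qquad \mathbb E\,W_1(\widehat P,P)\le Cn^{-1/(4K)}.$$

(T3.2) If $P\in\mathcal M$, then
$$\mathbb E\,\zeta_{2K-1}(\widehat P_{\mathcal M},P)\le Cn^{-1/2},\qquad \mathbb E\,W_1(\widehat P_{\mathcal M},P)\le Cn^{-1/(4K-2)}.$$

(T3.3) For every $P$,
$$\mathbb E\,\zeta_{2K}(\widehat P,P)\le C\big(n^{-1/2}+\kappa_{K,L}(P)\big),\qquad \mathbb E\,W_1(\widehat P,P)\le C\big(n^{-1/2}+\kappa_{K,L}(P)\big)^{1/(2K)}.$$

(T3.4) If $P(\mathbb B_L)=1$, then $\mathbb E\,W_1(\widehat P,P)\le C/\ln n$.

(T3.2) matches (T1.1), (T3.3) matches (T1.2), and (T3.4) matches (T1.4). For smooth functionals, not imposing the curves costs one derivative and nothing in the rate. In (T3.2) with $K=1$, the rate $n^{-1/2}$ is familiar from quantile regression. Here it holds with neither monotonicity nor a conditional density.

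The proof of Theorem 2 runs as follows. The distance $D$ controls the integrals of functions which oscillate much faster in $a$ than in $b$. Up to small smooth errors, it also controls those of polynomials in $b$ with smooth coefficients in $a$.

Given $f$, we interpolate $f(a,\cdot)$ at the points $g_k(a)$ by a polynomial $G(a,\cdot)$, whose coefficients are rough in $a$. We then smooth $G$ in $a$, with a bandwidth which vanishes on the curves slightly faster than the distance to them. The result still equals $f$ on the curves, and it is a sum of functions of the two kinds above. Away from the curves the error is at most a multiple of $\prod_k|b-g_k(a)|^2$. This product is itself a polynomial in $b$, and the nonnegativity of $Q$ closes the argument.

### 5.3. Data-driven confidence sets

For $\epsilon_0\in(0,1)$, let
$$\widehat{\mathcal C}:=\{Q\in\mathcal P_\nu:\ \|\mathcal KQ-\widehat\lambda\|\le C_0\widehat\sigma/\epsilon_0\}.$$
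This set uses the moment bound in (H1.2), through $C_0$.

**Theorem 4.** Under (H1.1) and (H1.2), $\mathbb P(P\in\widehat{\mathcal C})\ge1-\epsilon_0$ for every $n$ and every law of $X$. If moreover (H1.3) holds, $K<\nu/2$, and $P\in\mathcal M$, then
$$\mathbb E\sup_{Q\in\widehat{\mathcal C}}\zeta_{2K}(Q,P)\le Cn^{-1/2},\qquad \mathbb E\sup_{Q\in\widehat{\mathcal C}}W_1(Q,P)\le Cn^{-1/(4K)},$$
where $C$ depends on $\epsilon_0$ and the parameters in Theorem 3, and $\sup\emptyset:=0$.

The intervals $\{\int f\,dQ:Q\in\widehat{\mathcal C}\}$ are therefore simultaneously valid in the unrestricted model. They have length of order $n^{-1/2}[f]_{2K}$ when the truth has $K$ branches. The Wasserstein diameter is optimal by (T1.3). By contrast, confidence intervals usually cannot adapt to smoothness [21].

## Appendix A. Proofs of the main results

### A.1. Notations and preliminaries

Let $w(x)=\prod_lw_l(x_l)$ with $w_l\in C^1([-1,1])$, and let $V(w):=\prod_l(\|w_l\|_\infty+\|w_l'\|_{L^1})$. By the fundamental theorem of calculus, $w$ is a signed mixture of indicators of boxes, with total weight at most $V(w)$. If $w$ is supported in a smaller cube, the boxes can be taken in that cube. Likewise, a locally Lipschitz function $H$ equals $H(0)$ plus a mixture of indicators of half-lines pointing away from $0$. Hence
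$$\Big|\int w(x)H(y)\,d\mathcal K\mu\Big|\le V(w)\Big(|H(0)|D_0(\mu)+\int_{\mathbb R}|H'(y)|D_{|y|}(\mu)\,dy\Big). \tag{A.1}$$

The $K$th power of the Laplacian in $x$ maps $(a+b^\top x)^{2K}$ to $(2K)!\,|b|^{2K}$. Integrate this identity against a smooth product density supported inside $\mathcal X$, and integrate by parts. For $\nu>2K$, (A.1) gives
$$\Big|\int|b|^{2K}d\mu\Big|\le CD(\mu). \tag{A.2}$$

For $x$ uniform on $\mathcal X$, $(a+b^\top x)^2$ has mean at least $|\theta|^2/3$ and is at most $(p+1)|\theta|^2$. So it is at least $|\theta|^2/4$ with probability at least $1/(12(p+1))$. Thus every law $Q$ satisfies
$$Q(|\theta|\ge T)\le C\,\mathcal KQ(|y|\ge T/2). \tag{A.3}$$

In the rest of this section and in Appendix B, we fix $s\in\{2K-1,2K\}$ and $g_1,\dots,g_{2K}\in\mathcal G_L$. Constants do not depend on these maps. Let
$$\mathsf d(\theta):=\min_{k\le2K}|b-g_k(a)|,\qquad \Pi(\theta):=\prod_{k=1}^{2K}|b-g_k(a)|\ \ge\ \mathsf d(\theta)^{2K}.$$
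A pair $(f,G)$ is *admissible* if $[f]_s\le1$, $G=f$ on $\{\mathsf d=0\}$, and
$$G(a,b)=\sum_{|\gamma|<2K}c_\gamma(a)b^\gamma,\qquad c_\gamma\text{ continuous},\qquad |c_\gamma(a)|\le\langle a\rangle^{s-|\gamma|}.$$
The *doubled case* is the one where $s=2K$ and $g_{K+k}=g_k$ for $k\le K$. Then $\Pi$ is a polynomial in $b$ with leading part $|b|^{2K}$, so
$$(|b|^{2K},\ |b|^{2K}-\Pi)/C\quad\text{is admissible.} \tag{A.4}$$

**Lemma A.1.** If $[f]_s\le1$, there is $G$ such that $(f,G)/C$ is admissible. If $s=2K$, it also satisfies $|f-G|\le C\Pi$.

**Proof.** Write $\int_{[y_0,\dots,y_j]}H$ for the integral of $H(\sum_lt_ly_l)$ against the uniform measure of mass $1/j!$ on the simplex of weights $t$. For $F\in C^{2K}(\mathbb R^p)$ and any points $z_k$, the formula of [17, 24] reads
$$F(b)=\sum_{j=0}^{2K-1}\int_{[z_1,\dots,z_{j+1}]}\nabla^jF\,[b-z_1,\dots,b-z_j]+\int_{[z_1,\dots,z_{2K},b]}\nabla^{2K}F\,[b-z_1,\dots,b-z_{2K}].$$
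For a function of one linear form, this is Newton's formula with divided differences in Hermite–Genocchi form. The general case follows by linearity and density of polynomials.

The sum over $j$ is a polynomial of degree less than $2K$ which equals $F$ at each $z_k$. By approximation, this remains true for $F\in C^{2K-1}$. Let $G(a,\cdot)$ be this sum for $F=f(a,\cdot)$ and $z_k=g_k(a)$. We have $|z_k|\le L\langle a\rangle$, and $|\nabla^jF|\le C\langle a\rangle^{s-j}$ on the convex hull of the $z_k$. This gives the bound on the coefficients. If $s=2K$, then $\nabla^{2K}F$ is bounded and the remainder is at most $C\Pi$. $\square$

Let $\varphi$ be the kernel fixed in Section B.1. An *$\varepsilon$-smoother* is an operator
$$\mathcal SF(\theta)=\int F(a-t,b)\,\varphi^\theta(dt),$$
where each signed measure $\varphi^\theta$ has mass 1, total variation at most $\|\varphi\|_{L^1}$, vanishing moments of orders $1,\dots,2K-1$, and support in $\{|t|\le\varepsilon\,\mathsf d(\theta)\}$. In particular, $\mathcal SF=F$ on $\{\mathsf d=0\}$, and $\mathcal S$ leaves functions of $b$ unchanged.

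**Lemma A.2.** In the doubled case, let $\mathcal S$ be an $\varepsilon$-smoother with $\varepsilon\le1$, and let $f$, $G$ be as in Lemma A.1. Then $|\mathcal S\Pi-\Pi|\le C\varepsilon\Pi$ and $|f-\mathcal SG|\le C\Pi$, with $C$ independent of $\varepsilon$.

**Proof.** If $|t|\le\varepsilon\,\mathsf d(\theta)$, then $|b-g_k(a-t)|$ differs from $|b-g_k(a)|$ by at most $L\varepsilon|b-g_k(a)|$. So $|\Pi(a-t,b)-\Pi(\theta)|\le C\varepsilon\Pi(\theta)$. This gives the first bound, and also $|\mathcal S(f-G)|\le C\Pi$. Taylor's formula and $|\partial_a^{2K}f|\le1$ give $|\mathcal Sf-f|\le C\mathsf d^{2K}\le C\Pi$. $\square$

### A.2. Proofs of Propositions 1 and 2

**Proof of Proposition 1.** For (P1.1), let $u<u'$. Monotonicity at every vertex of $\mathcal X$ gives
$$|\beta_k(u')-\beta_k(u)|\le\alpha_k(u')-\alpha_k(u).$$
So $\beta_k=g_k\circ\alpha_k$, where $g_k$ is 1-Lipschitz on the range of $\alpha_k$. Extend $g_k$ by continuity, linearly across gaps, and by constants outside. Then $|g_k(0)|\le|\beta_k(1/2)|+|\alpha_k(1/2)|$.

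For (P1.2), let $\theta_0$ be in the image $\Gamma$, with preimages $u_j$, and write $\Theta'(u_j)=(\dot a_j,\dot b_j)\ne0$. For $t>0$ small enough, the set
$$E:=\{x\in\mathcal X/2:\ \min_j|\dot a_j+\dot b_j^\top x|\ge2t\}$$
has more than half of the measure of $\mathcal X/2$. On small intervals around the $u_j$, the derivative of $a+b^\top x$ along the curve is at least $t$ in absolute value, for all $x\in E$. The corresponding arcs are graphs over $a+b^\top x$ with Lipschitz constant $\|\Theta'\|_\infty/t$, and we extend them by constants. By compactness, these arcs cover $\Gamma$ near $\theta_0$. A finite subcover of $\Gamma$ and its Lebesgue number give $L$. $\square$

**Proof of Proposition 2.** We use the following maximal inequality. If the $Z_i$ are independent and $\mathcal C$ is a suitably measurable class of sets with VC dimension at most $v$, then
$$\mathbb E\sup_{A\in\mathcal C}\Big|\sum_i\big((F_i1_A)(Z_i)-\mathbb E(F_i1_A)(Z_i)\big)\Big|\le C\Big(v\sum_i\mathbb EF_i(Z_i)^2\Big)^{1/2}. \tag{A.5}$$
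It follows from symmetrization, Dudley's entropy bound, and the uniform covering bound for VC classes (Sections 2.2, 2.3, and 2.6 in [27]).

Let $\mathcal C_N$ be the class of unions of at most $N$ slabs. A slab is an intersection of at most $2p+2$ half-spaces. By Sauer's lemma, $\mathcal C_N$ and $\mathcal A_N$ have VC dimension at most $v_N:=CN\ln(2N)$. The sum of $N^{-2/3}v_N^{1/2}$ over dyadic $N$ is finite.

**Step 1.** Let $\ell_X\le1/c_X$ be the density of $\mathrm{Leb}|_{\mathcal X}$ with respect to the law of $X$, and let $\omega_i^0:=\ell_X(X_i)/n$. Then $\mathbb E|\omega^0|^2\le2^p/(c_Xn)$. Summing (A.5) over dyadic $N$ gives $\mathbb E\Delta(\omega^0)\le C(c_Xn)^{-1/2}$. The second assertion follows because $\widehat\sigma\le\Delta(\omega^0)+|\omega^0|$.

**Step 2.** We now condition on the regressors, and write $\lambda^X$ for the conditional mean of $\widehat\lambda$. Separating the slabs of positive and negative mass gives
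$$\|\lambda\|_{(T)}\le2\sup_NN^{-2/3}\sup\{|\lambda(A)|:A\in\mathcal C_N,\ A\subseteq\{|y|\ge T\}\}.$$
For such a set $A$, the set $A_\theta:=\{x:(x,a+b^\top x)\in A\}$ belongs to $\mathcal A_N$. It is empty unless $\sqrt{p+1}\,|\theta|\ge T$, an event of probability at most $C(1+T)^{-q}$. Since
$$\lambda^X(A)-\mathcal KP(A)=\int\Big(\sum_i\widehat\omega_i1_{A_\theta}(X_i)-\mathrm{Leb}(A_\theta)\Big)dP(\theta),$$
we obtain $\|\lambda^X-\mathcal KP\|\le C\Delta(\widehat\omega)$.

Next, apply (A.5) conditionally, with $F_i=\widehat\omega_i1\{|y|\ge T\}$, and sum over dyadic $N$. The conditional mean of $\|\widehat\lambda-\lambda^X\|_{(T)}$ is then at most $C|\widehat\omega|(1+T)^{-q/2}$. The seminorm $\|\cdot\|_{(T)}$ is nonincreasing in $T$, so it suffices to multiply by $(1+T)^\nu$ and sum over dyadic values of $1+T$. The sum converges because $q>2\nu$. $\square$

### A.3. Lower bounds

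**Proof of (T1.1)–(T1.3).**

**Step 1.** Let $s\in\{2K-1,2K\}$ and $0<\delta\le1/s$. Let $\alpha$ have density $f_0\propto(1-a^2)_+^{4K}$, and let $\beta=(\delta Z,0,\dots,0)$ with $Z$ independent of $\alpha$. The variable $Z$ is binomial with parameters $(s,1/2)$, conditioned to be even under $P_0$ and odd under $P_1$.

Both laws are carried by $\mathbb B_2$, so they belong to $\mathcal P_q(M)$. Their supports are at distance $\delta$, so $W_1(P_0,P_1)\ge\delta$. Under $P_1$, $Z$ takes $K$ values, so $P_1\in\mathcal M$ with constant maps $g_k$. The same holds for $P_0$ if $s=2K-1$. If $s=2K$, then $\kappa_{K,L}(P_0)\le(s\delta)^{2K}$.

**Step 2.** The conditional densities of $Y$ given $X=x$ satisfy
$$p_0(y|x)-p_1(y|x)=2^{1-s}\sum_{j=0}^s(-1)^j\binom sjf_0(y-j\delta x_1).$$
This is a finite difference of order $s$. Let $\bar x\ge1$ bound the first regressor. Where $1-|y|\ge2s\bar x\delta$, we have
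$$p_1\ge c(1-|y|)^{4K},\qquad |p_0-p_1|\le C\delta^s(1-|y|)^{4K-s},$$
and so $(p_0-p_1)^2/p_1\le C\delta^{2s}$. The other values of $y$ have probability at most $C\delta^{4K+1}$ under both laws. The squared Hellinger distance for one observation is thus at most $C\delta^{2s}$.

**Step 3.** Take $\delta=cn^{-1/(2s)}$ with $c$ small. The two laws of the sample are then within $1/4$ in total variation, and we apply the two-point bound (Chapter 2 in [26]).

The choice $s=2K-1$ gives (T1.1). For its second part, use $|\int b_1^s\,d(P_0-P_1)|=2^{1-s}s!\,\delta^s$. The choice $s=2K$ gives (T1.2). It also gives (T1.3), because under $P_1$ the confidence set contains both laws with probability at least $1/4$. $\square$

**Proof of (T1.4).** Let $U$ have center $(a_0,b_0)$ and, shrinking it if needed, sides of length $4u$ parallel to the axes. Let $\phi_k$ be the convolution of $1_{[-u,u]}$ with $k$ uniform densities on $[-u/(2k),u/(2k)]$. It is even, lies between $1_{[-u/2,u/2]}$ and $1_{[-2u,2u]}$, and satisfies $\|\phi_k^{(i)}\|_\infty\le(2k/u)^i$ for $i\le k$. Let $Q_n:=P+\mu$, where
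$$\mu:=c_0\,\phi_k(a-a_0)\phi_k(b_1-b_0)\sin(\Lambda(b_1-b_0))\,da\,db_1\otimes\lambda_0,\qquad \Lambda:=2ek(1+\bar x)/u.$$
Then $Q_n$ is a law and $Q_n\le2P$. Testing against $\sin(\Lambda(b_1-b_0))/\Lambda$ gives $W_1(P,Q_n)\ge c/k$.

Fix $x$ and the other slopes. The image of the first factor of $\mu$ under $\theta\mapsto a+b^\top x$ has a density supported in an interval of bounded length. After $k$ integrations by parts in $b_1$, this density is bounded by $C(2k(1+\bar x)/(u\Lambda))^k=Ce^{-k}$. The laws of the sample are therefore within $Cne^{-k}$. Take $k=\lceil2\ln n\rceil$. $\square$

### A.4. Upper bounds

In this section $\mu:=Q-P$, $D:=D(\mu)$, and $\zeta_s:=\zeta_s(\mu)$. The last quantity is finite because $P,Q\in\mathcal P_{2K}$. Let $L':=3L\sqrt{p+1}$, and fix a smooth $\phi$ with $1_{\mathbb B_{L'}}\le\phi\le1_{\mathbb B_{L'+1}}$.

**Lemma A.3.** Suppose that $P(\mathbb B_L)=1$. Then:

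(i) $\int(1-\phi)\langle\theta\rangle^{2K}d|\mu|\le CD$;

(ii) $|\int\pi\phi\,d\mu|\le C^kD\sup_{[-1,1]^{p+1}}|\pi|$ for every polynomial $\pi$ of degree at most $k$, $k\ge1$;

(iii) for all $\varepsilon>0$ and $e\in C^{s+1}$, $|\int e\,d\mu|\le(\varepsilon\zeta_s+C_\varepsilon D)\|e\|_{C^{s+1}}$.

**Proof.** For $T\ge L'$, $\mathcal KP$ does not charge $\{|y|\ge T/2\}$, which is a union of two slabs. So (A.3) gives $Q(|\theta|\ge T)\le CT^{-\nu}D$. Integrating in $T$ proves (i).

For (ii), consider a monomial $a^ib^\gamma$ of degree $j\le k$. Let $\sum_m\ell_{l,m}t^m$ be the orthonormal Legendre polynomial $P_l$, and set $w_m:=\sum_{l\le k}\ell_{l,m}P_l$. Integration against $w_m$ over $[-1,1]$ extracts the coefficient of $t^m$ from a polynomial of degree at most $k$. Because $|\ell_{l,m}|\le C^k$, the function $w(x):=\prod_lw_{\gamma_l}(x_l)$ satisfies $V(w)\le C^k$.

Let $H(y)=y^j$ for $|y|\le\sqrt{p+1}(L'+1)$, extended by constants. The function $F(\theta):=\int_{\mathcal X}w(x)H(a+b^\top x)dx$ is bounded by $C^k$. On $\mathbb B_{L'+1}$ it equals $\frac{j!}{i!\gamma!}a^ib^\gamma$. By (A.1) and (i), $|\int F\phi\,d\mu|\le C^kD$. Finally, the Legendre expansion of $\pi$ shows that the absolute values of its coefficients sum to at most $C^k\sup|\pi|$.

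For (iii), the Arzelà–Ascoli and Weierstrass theorems provide a finite set of polynomials with the following property. Each $e$ with $\|e\|_{C^{s+1}}\le1$ satisfies $[(e-\pi)\phi]_s\le\varepsilon$ for one of them. Write $e=(e-\pi)\phi+\pi\phi+e(1-\phi)$ and use (i) and (ii). $\square$

**Proof of Theorem 2.**

**Part 1: reduction to even $p$.** If $p$ is odd, add a regressor whose slope is identically zero. This maps each class into the same class in dimension $p+1$. It does not increase $\kappa_{K,L}$ and does not decrease $\zeta_s$. It at most doubles $D$, because the sections of disjoint slabs at a fixed value of the new regressor are disjoint slabs. So we can assume that $p$ is even in (T2.1)–(T2.3), as Appendix B requires.

**Part 2: (T2.2) for $\mathcal M_{K,L}$.** Let $s=2K-1$, and let $g_1,\dots,g_{2K}$ be the maps of $P$ and of $Q$. Then $|\mu|$ is carried by $\{\mathsf d=0\}$. For $[f]_s\le1$, take $G$ from Lemma A.1 and $\mathcal S$ from Proposition B.1. We get
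$$\Big|\int f\,d\mu\Big|=\Big|\int\mathcal SG\,d\mu\Big|\le C_\varepsilon D+C\varepsilon\zeta_s.$$
Take the supremum over $f$, and choose $\varepsilon$ with $C\varepsilon\le1/2$.

**Part 3: (T2.3), and hence (T2.1) for $\mathcal M_{K,L}$.** Take any $g_1,\dots,g_K\in\mathcal G_L$ and consider the doubled case. Let $A:=\int\Pi\,d(P+Q)$, which is finite and at least $\int\mathsf d^{2K}d|\mu|$.

We have $\mathcal S(|b|^{2K}-\Pi)=|b|^{2K}-\mathcal S\Pi$. Proposition B.1, applied to the pair (A.4), and (A.2) give
$$\Big|\int\mathcal S\Pi\,d\mu\Big|\le C_\varepsilon D+C\varepsilon\zeta_{2K}+C\varepsilon A.$$
By Lemma A.2, the same bound holds for $\int\Pi\,d\mu=A-2\int\Pi\,dP$. For all small $\varepsilon$, therefore,
$$A\le4\int\Pi\,dP+C_\varepsilon D+C\varepsilon\zeta_{2K}. \tag{A.6}$$
For $[f]_{2K}\le1$, Lemma A.2 and Proposition B.1 give
$$\Big|\int f\,d\mu\Big|\le\Big|\int\mathcal SG\,d\mu\Big|+CA\le C_\varepsilon D+C\varepsilon\zeta_{2K}+CA.$$
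Insert (A.6), take the supremum over $f$, and choose $\varepsilon$ small. This yields $\zeta_{2K}\le C(D+\int\Pi\,dP)$. It remains to take the infimum over the maps $g_k$.

**Part 4: the class $\mathcal N_{K,L}$.** Let $s=2K$ for (T2.1) and $s=2K-1$ for (T2.2). Write $\phi=\sum_i\phi^{(i)}$, a finite sum of smooth nonnegative functions, each supported in a ball $U_i$ of radius $1/L$. Let $\Omega_\varepsilon:=\varepsilon\zeta_s+C_\varepsilon D$, with $C_\varepsilon\ge1$ from Lemma A.3 (iii). By Lemma A.3 (i), it suffices to show that
$$\Big|\int\phi^{(i)}f\,d\mu\Big|\le C\Omega_\varepsilon\quad\text{when }[f]_s\le1, \tag{A.7}$$
with $C$ independent of $\varepsilon$. We then sum over $i$ and absorb the term $\varepsilon\zeta_s$.

Fix $i$ and choose $x_i\in\mathcal X/2$ such that (2) holds for $P$ in $U_i$. For (T2.2), choose $x_i$ such that (2) also holds for $Q$. This is possible because both sets of valid points have more than half of the measure.

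We work in the coordinates $(a+b^\top x_i,b)$, which change the norms of functions by bounded factors. If $\mu'$ is the image of $\mu$ and $B\subseteq\mathcal X/2$, then
$$\mathcal K\mu'(S(B,b,I))=\mathcal K\mu(S(B+x_i,b,I-b^\top x_i)).$$
So the bound of Lemma B.1 holds in these coordinates with the original $D_0(\mu)$. For fixed $m$, the function $\phi^{(i)}G_m+e$ of that lemma is bounded in $C^{s+1}$. By Lemma A.3 (iii), every admissible pair satisfies
$$\Big|\int\phi^{(i)}\mathcal S_mG\,d\mu\Big|\le C_m\Omega_\varepsilon. \tag{A.8}$$

For (T2.2), use the $2K$ maps of $P$ and $Q$, and take $G$ from Lemma A.1. Then $\phi^{(i)}\mathcal S_mG=\phi^{(i)}f$ on both supports, and (A.7) follows.

For (T2.1), double the maps of $P$. By Lemma A.2 we can fix $m$ such that $\Pi/2\le\mathcal S_m\Pi\le2\Pi$ and $|f-\mathcal S_mG|\le C\Pi$. Since $\phi^{(i)}\Pi=0$ $P$-a.s.,
$$\int\phi^{(i)}\Pi\,d(P+Q)\le2\int\phi^{(i)}\mathcal S_m\Pi\,d\mu\le C\Omega_\varepsilon.$$
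The last step uses (A.8) for the pair (A.4), and Lemma A.3 (iii) for $\phi^{(i)}|b|^{2K}$. Together with (A.8) for the pair $(f,G)$, this proves (A.7).

**Part 5: (T2.4).** Let $f$ be 1-Lipschitz with $f(0)=0$. By Jackson's theorem, some polynomial $\pi$ of degree at most $k$ satisfies $|f-\pi|\le C/k$ on $[-L'-1,L'+1]^{p+1}$. Write $f=(f-\pi)\phi+\pi\phi+f(1-\phi)$ and apply Lemma A.3 (i) and (ii). $\square$

**Proof of Theorems 3 and 4.** The true law is a candidate in (S.3), so
$$D(\widehat P,P)\le2\|\widehat\lambda-\mathcal KP\|+1/n.$$
By Proposition 2, the right-hand side has mean at most $Cn^{-1/2}$. The same holds for $\widehat P_{\mathcal M}$ when $P\in\mathcal M$. Theorem 2, (3), and Jensen's inequality give (T3.1)–(T3.3). For (T3.4), take $k=\lceil c\ln n\rceil$ in (T2.4), with $c$ small.

The coverage in Theorem 4 follows from Proposition 2 and Markov's inequality, conditionally on the regressors. Every $Q\in\widehat{\mathcal C}$ satisfies
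$$D(Q,P)\le C_0\widehat\sigma/\epsilon_0+\|\widehat\lambda-\mathcal KP\|,$$
and the right-hand side has mean at most $Cn^{-1/2}$. We conclude by (T2.1) and (3). $\square$

## Appendix B. Harmonic analysis

### B.1. Preliminaries

In this appendix $p$ is even and $\nu>2K$. The signed measure $\mu$ is arbitrary, subject to $\int\langle\theta\rangle^{2K}d|\mu|<\infty$. Let
$$C_1:=3(p+2K)+1,\qquad \tau:=\frac{\nu-2K}{2C_1},\qquad \eta:=\frac1{6(p+1)}.$$
Fix integers $\ell\ge(2K+1)\max(1,1/\tau)$ and $J\ge(2\ell+p+1)/\eta$. Then $J\ge\ell+4K$. Fix $\varphi\in C_c^\infty((-1,1))$ with integral 1 and vanishing moments of orders $1,\dots,J-1$.

We use two sequences of scales,
$$r_j:=2^{-j},\qquad \rho_j:=r_j^{1-\eta}.$$
For continuous $F$, let $F_j(a,b):=\int F(a-r_jt,b)\varphi(t)dt$. Because $\mathsf d$ is $(L+1)$-Lipschitz, mollifying the indicator of $\{\mathsf d\le(\rho_j+\rho_{j-1})/2\}$ yields smooth functions $\chi_j$ such that
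$$1\{\mathsf d\le\rho_j\}\le\chi_j\le1\{\mathsf d\le\rho_{j-1}\},\qquad |\partial^\gamma\chi_j|\le C_\gamma\rho_j^{-|\gamma|}.$$
Define
$$\mathcal S_mF:=F_m+\sum_{j>m}\chi_j(F_j-F_{j-1}).$$

This operator is a $2^{1-\eta m}$-smoother. Where $\mathsf d=0$, the sum telescopes to $F$. Where $\mathsf d>0$, it equals the finite convex combination
$$(1-\chi_{m+1})F_m+\sum_{j>m}(\chi_j-\chi_{j+1})F_j.$$
The weight of $F_j$ vanishes unless $\mathsf d>\rho_{j+1}\ge\rho_j/2$, and in that case $r_j=2^{-\eta j}\rho_j\le2^{1-\eta m}\mathsf d$.

### B.2. Fine scales

**Lemma B.1.** Let $\phi\in C_c^\infty(\mathbb R^{p+1})$, $m\ge3$, and let $(f,G)$ be admissible. Then $\phi(\mathcal S_mG-G_m)=v+e$, where
$$\|e\|_{C^\ell}\le C2^{-\ell m},\qquad \Big|\int v\,d\mu\Big|\le CD_0(\mu).$$
The second bound uses only slabs whose box lies in $\mathcal X/2$. If $\phi$ vanishes for $|a|<1/2$, then $D_0$ can be replaced by $D_{1/4}$. The constant depends on $\phi$ but not on $m$.

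**Proof.** The function to decompose is $\sum_{j>m}u_j$, where $u_j:=\phi\chi_j(G_j-G_{j-1})\in C_c^\infty$. Fix $j$ and write $r=r_j$, $\rho=\rho_j$. Then $G_j-G_{j-1}$ is the convolution in $a$ of $G$ with $\psi(\cdot/r)/r$, where $\psi:=\varphi-\varphi(\cdot/2)/2$. The moments of $\psi$ of orders $0,\dots,J-1$ vanish.

**Step 1: size of $u_j$.** On bounded sets, $G-f$ is Lipschitz in $b$ and vanishes at $b=g_k(a)$, so $|G-f|\le C\mathsf d$. On the support of $\phi\chi_j$, we have $\mathsf d\le2\rho$. Since $f$ is locally Lipschitz, it follows that $|G(a-t,b)-f(a,b)|\le C\rho$ there, for all $|t|\le2r$. The function $\psi$ and its derivatives have integral zero, so we can subtract $f(a,b)$ inside the convolution. Leibniz's rule then gives
$$|\partial_a^iu_j|\le C\rho\,r^{-i},\qquad 0\le i\le p+1. \tag{B.1}$$

**Step 2: the invisible part.** Let $w$ be a product of smooth functions of one variable, supported in $[-c_*,c_*]^p$ and equal to 1 near 0. The constant $c_*\le1/(2L\sqrt p)$ is fixed in Step 4. Write $u_j=v_j+e_j$, where
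$$\mathcal F[v_j](t,\xi):=w(\xi/t)\,\mathcal F[u_j](t,\xi).$$

We have $\psi=\Psi^{(J)}$ for some $\Psi\in C_c^\infty$. Hence $G_j-G_{j-1}=r^J\partial_a^JH$, where $H$ is the convolution in $a$ of $G$ with $\Psi(\cdot/r)/r$. The function $H$ is a polynomial in $b$ whose coefficients are locally bounded, uniformly in $j$. Integrating by parts in $a$,
$$\mathcal F[u_j](t,\xi)=(-r)^J\int H\,\partial_a^J(\phi\chi_je^{-ita})\,e^{-i\xi^\top b}\,da\,db.$$
Each derivative of $\phi\chi_j$ costs a factor $C/\rho$. Integrating by parts in $b$ gives, for every integer $N$,
$$|\mathcal F[u_j](t,\xi)|\le C_N\,r^J(|t|+1/\rho)^J(1+\rho|\xi|)^{-N}.$$
On the support of $1-w(\xi/t)$ we have $|t|\le C|\xi|$. There the bound is at most $C(r/\rho)^J(1+\rho|\xi|)^{J-N}$. With $N=J+\ell+p+2$, Fourier inversion yields
$$\|e_j\|_{C^\ell}\le C(r/\rho)^J\rho^{-\ell-p-1}\le Cr^{\eta J-\ell-p-1}\le Cr^\ell.$$
So $e:=\sum_{j>m}e_j$ satisfies the required bound. By (B.1), the series $v:=\sum_{j>m}v_j$ converges uniformly.

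**Step 3: the visible part.** Let $F:=\partial_a^pu_j$. In the inversion formula for $v_j$, substitute $\xi=tx$. The Jacobian is $t^p$, because $p$ is even. Moreover, $t\mapsto\mathcal F[u_j](t,tx)$ is the Fourier transform of $y\mapsto\int u_j(y-b^\top x,b)\,db$. Therefore
$$v_j(\theta)=\int w(x)h(x,a+b^\top x)\,dx,\qquad h(x,y):=(2\pi i)^{-p}\int F(y-b^\top x,b)\,db.$$
Let $I_l:=[l\rho,(l+1)\rho)$ for $l\in\mathbb Z$. We keep only the $l$ for which $I_l\times\mathbb R^p$ meets the support of $\phi$, and there are at most $C/\rho$ of them. Then
$$\Big|\int v_j\,d\mu\Big|\le\sum_l\int|\Lambda_l(b)|\,db,\qquad \Lambda_l(b):=\int w(x)F(y-b^\top x,b)1_{I_l}(y-b^\top x)\,d\mathcal K\mu(x,y).$$
Because of the support of $\chi_j$, $\Lambda_l(b)=0$ unless $|b-g_k(l\rho)|\le(L+2)\rho$ for some $k$. Hence
$$\Big|\int v_j\,d\mu\Big|\le\sum_{k=1}^{2K}\int_{|z|\le(L+2)\rho}\ \sum_l|\Lambda_l(g_k(l\rho)+z)|\,dz. \tag{B.2}$$

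By (B.1), $F(\cdot,b)1_{I_l}$ is a signed mixture of indicators of subintervals of $I_l$, with total weight at most
$$\|F\|_\infty+\rho\|\partial_aF\|_\infty\le C\rho^2r^{-p-1}.$$
Also $w=\int1_B\,\varpi(dB)$ for a finite signed measure $\varpi$ on the boxes in $[-c_*,c_*]^p$. Thus
$$|\Lambda_l(b)|\le C\rho^2r^{-p-1}\int\sup_{I\subseteq I_l}|\mathcal K\mu(S(B,b,I))|\ |\varpi|(dB). \tag{B.3}$$

**Step 4: disjointness.** Fix $B$, $k$, and $z$. We claim that the slabs $S(B,g_k(l\rho)+z,I_l)$, for $l$ of a given parity, are disjoint. A common point $(x,y)$ for two indices $l<l'$ would satisfy
$$(g_k(l\rho)-g_k(l'\rho))^\top x>(l'-l-1)\rho\ge(l'-l)\rho/2.$$
This is impossible because $L|x|\le1/2$. By the definition of $D_0$,
$$\sum_l\sup_{I\subseteq I_l}|\mathcal K\mu(S(B,g_k(l\rho)+z,I))|\le C\rho^{-2/3}D_0(\mu).$$
With (B.2) and (B.3), this gives
$$\Big|\int v_j\,d\mu\Big|\le C(\rho/r)^{p+1}\rho^{1/3}D_0(\mu)=Cr^{1/6-\eta/3}D_0(\mu)\le C2^{-j/8}D_0(\mu),$$
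which is summable in $j$.

Finally, the slopes $b=g_k(l\rho)+z$ that occur are bounded by a constant which depends only on $\phi$ and $L$. Choose $c_*$ so that $|b^\top x|\le1/8$ for all of them. We also have $\rho\le1/8$. If $\phi$ vanishes for $|a|<1/2$, all the slabs above then lie in $\{|y|\ge1/4\}$. $\square$

### B.3. Coarse scale

Fix a smooth $\phi_0$ with $1_{[-1,1]}\le\phi_0\le1_{[-2,2]}$. For all $i\ge1$, let $\phi_i:=\phi_0-\phi_0(2\,\cdot)$. This function is nonnegative and vanishes on $[-1/2,1/2]$, and $\sum_{i\ge0}\phi_i(a/2^i)=1$. Let $T_0:=0$ and $T_i:=1/4$ for $i\ge1$.

**Lemma B.2.** There is $m_0\ge3$ such that, for all $m\ge m_0$, $i\ge0$, and admissible $(f,G)$, we can write $\phi_i(a)G_m=v+e+e'$, where
$$\Big|\int v\,d\mu\Big|\le C2^{C_1m}\sup_{T\ge T_i}(1+T)^\nu D_T(\mu),\qquad \|e\|_{C^s}\le C2^{-\ell m},\qquad |e'|\le C2^{-m}\mathsf d^{2K}.$$

**Proof.** We have $\phi_iG_m=\sum_{|\gamma|<2K}\tilde c_\gamma(a)b^\gamma$, where $\tilde c_\gamma$ is supported in the support of $\phi_i$ and $\|\tilde c_\gamma^{(k)}\|_\infty\le C_k2^{km}$. Let $h:=2^{-3m}$ and $w_h(x):=\prod_l(\varphi(x_l/h)/h)$. Let $H_\gamma$ be the $|\gamma|$-fold primitive of $\tilde c_\gamma$, starting from 0. Define
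$$v(\theta):=\sum_\gamma b^\gamma\int\tilde c_\gamma(a+b^\top x)w_h(x)\,dx=\sum_\gamma(-1)^{|\gamma|}\int H_\gamma(a+b^\top x)\,\partial^\gamma w_h(x)\,dx.$$
We have
$$V(\partial^\gamma w_h)\le Ch^{-p-2K},\qquad |H_\gamma(0)|\le C,\qquad |H_\gamma'(y)|\le C2^m\langle y\rangle^{s-1}.$$
For $i\ge1$, $H_\gamma$ vanishes on $[-1/2,1/2]$. So (A.1) and $\nu>s$ give the bound on $v$.

Let $E:=\phi_iG_m-v$, $e:=\phi_0(|b|/2^m)E$, and $e':=E-e$. By Taylor's formula and the vanishing moments of $\varphi$,
$$E=-\sum_\gamma b^\gamma\int w_h(x)(b^\top x)^J\int_0^1\frac{(1-u)^{J-1}}{(J-1)!}\,\tilde c_\gamma^{(J)}(a+ub^\top x)\,du\,dx.$$
For $|b|\le2^{m+1}$, the derivatives of $E$ of order at most $s$ are therefore bounded by
$$C\,2^{2Km}(2^mh)^J2^{(J+s)m}\le C2^{-(J-4K)m}\le C2^{-\ell m}.$$
This gives the bound on $e$.

The first expression for $v$ shows that $|e'|\le C|b|^{2K-1}$. It also shows that $e'$ vanishes unless $|b|\ge2^m$ and $|a|\le2+\sqrt p\,h|b|$. On that set, for $m_0$ large enough, $|g_k(a)|\le L\langle a\rangle\le|b|/2$, so $\mathsf d\ge|b|/2$. Hence $|e'|\le C2^{-m}\mathsf d^{2K}$. $\square$

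### B.4. Summation over the range of the intercept

**Proposition B.1.** For every $\varepsilon\in(0,1)$, there are an $\varepsilon$-smoother $\mathcal S$ and a constant $C_\varepsilon=C_\varepsilon(p,K,L,\nu)$ such that, for all admissible $(f,G)$ and all $\mu$,
$$\Big|\int\mathcal SG\,d\mu\Big|\le C_\varepsilon D(\mu)+\varepsilon\zeta_s(\mu)+\varepsilon\int\mathsf d^{2K}d|\mu|.$$

**Proof.** For $i\ge0$ and $R=2^i$, let
$$g_k^R:=g_k(R\,\cdot)/R,\qquad f^R:=R^{-s}f(R\,\cdot),\qquad G^R:=R^{-s}G(R\,\cdot).$$
Then $g_k^R\in\mathcal G_L$, and the pair $(f^R,G^R)$ is admissible for these maps. Their distance function is $\mathsf d(R\,\cdot)/R$. Let $\mathcal S^R_m$ be the operator of Section B.1 built on them.

Let $\mu^R$ be the image of $\mu$ under $\theta\mapsto\theta/R$. Dilations of $y$ map slabs to slabs, so $D_T(\mu^R)=D_{RT}(\mu)$. Hence
$$\sup_{T\ge T_i}(1+T)^\nu D_T(\mu^R)\le5^\nu R^{-\nu}D(\mu). \tag{B.4}$$

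For $m\ge m_0$, let $m_i:=m+\lceil\tau i\rceil$ and
$$\mathcal SF(\theta):=\sum_{i\ge0}\phi_i(a/2^i)\,\big(\mathcal S^{2^i}_{m_i}[F(2^i\,\cdot)]\big)(\theta/2^i).$$
At each point this is a convex combination of $2^{1-\eta m}$-smoothers, so it is one too. Since $\mathsf d\le C\langle\theta\rangle$, each of them maps $G$ to a function bounded by $C\langle\theta\rangle^s$. By dominated convergence,
$$\int\mathcal SG\,d\mu=\sum_{i\ge0}R^s\int\phi_i(a)\,\mathcal S^R_{m_i}G^R\,d\mu^R,\qquad R=2^i.$$

We apply Lemma B.2 to $\phi_i\,(G^R)_{m_i}$, and Lemma B.1 to $\phi_i\,(\mathcal S^R_{m_i}G^R-(G^R)_{m_i})$. The latter function vanishes for $|b|>3L+1$, so multiplying $\phi_i$ by a fixed cutoff in $b$ does not change it. Note that $[e(\cdot/R)]_s\le\|e\|_{C^s}$ for every function $e$, and that $s\le2K$. With (B.4), the $i$th term is at most
$$CR^{2K-\nu}2^{C_1m_i}D(\mu)+CR^{2K}2^{-\ell m_i}\zeta_s(\mu)+C2^{-m_i}\int\mathsf d^{2K}d|\mu|$$
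in absolute value. By the choice of $\tau$ and $\ell$, the three coefficients are at most
$$C2^{C_1m}2^{-i(\nu-2K)/2},\qquad C2^{-m-i},\qquad C2^{-m-\tau i}.$$
Sum over $i$, and take $m$ large enough in terms of $\varepsilon$. $\square$
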